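# Simple Cohen–Macaulay singularities of codimension two, isolated or not

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frühbis-Krüger and Neumer listed the simple isolated Cohen–Macaulay singularities of codimension two. We remove the isolatedness hypothesis by classifying the simple germs in $\mathbb C^N$ for all $N\ge5$ and every Cohen–Macaulay type. We also classify the simple fat points in the plane. These results correct the published lists in dimensions 0, 3 and 4. Finally, we prove Stevens' conjectured classification of the simple rational surface singularities of arbitrary codimension.

## 1. Results

A Cohen–Macaulay germ $X\subset(\mathbb C^N,0)$ of codimension two is defined by the maximal minors of an $n\times(n+1)$ matrix with entries in the maximal ideal. Its deformations are the perturbations of this matrix [Sch]. We call $X$ *simple* if $\dim T^1_X<\infty$ and only finitely many isomorphism classes of germs occur in its versal deformation.

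**Previous results.** Giusti [G] treated $n=1$, and Frühbis-Krüger [F] treated space curves. Frühbis-Krüger and Neumer [FN] gave a list for all isolated singularities; see also the survey [FZ2]. Every germ in that list has $n\le2$ and $N\le6$. For $n\ge2$ and $N>6$ the singularity is never isolated, and I know of no earlier classification.

In higher codimension, Stevens [St] conjectured a list of the simple normal surface singularities. He proved that no other rational singularity is simple. He established simplicity for the quotient singularities, quadruple points and sandwiched singularities on his list.

**Notation.** Let $\mathrm{Mat}$ be the space of $n\times(n+1)$ matrices. Let $c$ be the codimension of the image, and $s$ the dimension of the kernel, of the differential at $0$ of the matrix of $X$. Thus $N=n(n+1)-c+s$. Adjoining $s$ coordinates $u$ to the matrix entries, we can write
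$$X=\{(M,u)\in \mathrm{Mat}\times\mathbb C^s:\ \operatorname{rank}M<n,\ f_1=\dots=f_c=0\},$$
where the linear parts of the $f_j$ involve only $M$. When $s=2$ we write $u,v$ for these coordinates.

For $c=2$ put
$$F=f_1+tf_2,\qquad(\alpha,\beta)=f(0,u),\qquad A(t)=\frac{\partial F}{\partial M}(0).$$
Call the pencil $A$ *admissible* if it has rank $n$ except at finitely many *eigenvalues* $t_i\in\mathbb P^1$, where it has rank $n-1$. Near $t_i$, row and column operations reduce $F$ to $G_i(t,x,y,u)+M_{23}+\dots+M_{n,n+1}$. Here $(x,y)=(M_{11},M_{12})$ and
$$G_i\equiv\alpha+t\beta+(t-t_i)^{r_i}x \pmod{(x,y)(x,y,u)}. \tag{1}$$
We call $(\alpha,\beta;G_i)$ a *model* of $X$ and put $r=\sum r_i\le n$. Proposition 4.2 shows that $n$ and the model determine $X$. It also constructs $f$ from the model, by linear algebra, for every $n\ge r$.

**Theorem A.** *Let $n\ge2$ and $N\ge5$. Then $X$ is simple if and only if it has one of the following presentations.*

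* *$c=0$.*
* *$c=1$ and $f=h(u)+M_{12}+\dots+M_{n,n+1}$, with $h$ of type ADE ($h=0$ if $s=0$).*
* *$c=1$ and $f=g(x,y,u)+M_{23}+\dots+M_{n,n+1}$. Up to adding squares of further variables $u_j$, the function $g$ is one of:*
  * *$h(x,y)$, with $h$ of type ADE;*
  * *$xu+y^k+u^l$, with $k\ge2$ and $l\ge3$;*
  * *$x^2+y^2+u^3$;*
  * *$xu+yv+h(u,v)$, with $h$ of type D or E.*
* *$c=2$, the pencil is admissible, $r+s\le3$, and the model is in the table below.*

In the table, $t$ is the local coordinate at each eigenvalue.

| Case | Model |
|---|---|
| $r=0$ | $s=0$; or $s=1$ and $(\alpha,\beta)=(u^k,0)$, $k\ge2$; or $(\alpha,\beta)$ is one of Giusti's simple fat points ($s=2$) or space curves ($s=3$) |
| $s=0$ | each $G_i$ is any member of $L_{r_i}$ |
| $s=1$, $r=1$ | $t(x+u^k)+h$, with $h\in H_k$ |
| $s=1$, eigenvalues $0,\infty$ | $t(x+h_2(0,u))+h_1$ and $t(x+u^k)+h_2$, with $h_1,h_2\in H_k$ and $h_1(0,u)=u^k$ |
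| $s=1$, $r_1=2$ | $u^2+G$ with $G\in L_2$; $\ t^2x+x^2+uy+tu^2$; $\ t^2x+ux+y^2+tu^2$; $\ t^2x+x^2+uy+u^3$ |
| $s=2$, $r=1$ | $t(x+\beta)+h$, with $(h,\beta)\in K$ |

The lists are as follows.

* $L_1$ consists of $tx+y^k$ with $k\ge2$.
* For $r=2,3$, the list $L_r$ consists of $t^rx+g$, where $g$ is $xy+t^jy^k$ ($k\ge2$, $0\le j<r$), $tx^2+y^2$, or $x^2+ty^2$. For $r=2$, $g$ may also be $y^2+x^k$ ($k\ge4$) or $x^2+y^3$. For $r=3$, it may also be $x^3+y^2$.
* $H_2$ consists of $u^2+y^l$ ($l\ge2$), $yu$, and $y^2+u^l$ ($l\ge3$).
* For $k\ge3$, $H_k$ consists of $yu+u^k$ and $yu$, together with $y^2+u^3$ if $k=3$.
* $K$ consists of the pairs:
  * $(uv+y^l,\ u^a+v^b)$, with $l,a,b\ge2$;
  * $(u^2+v^3+yv,\ \beta)$ and $(u^2+v^3+y^2,\ \beta)$, with $\beta=v^{k+1}$ or $uv^k$, $k\ge1$;
  * $(u^2+v^k+yv,\ uv)$, with $k\ge4$;
  * $(u^2+yv,\ v^3)$.

**Theorem B.** *An ideal $I\subset\mathcal O=\mathbb C\{x,y\}$ of finite colength is simple if and only if, in every coordinate system,*
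$$\dim\mathcal O/(I+\mathfrak m^4)\le7,\qquad \dim\mathcal O/(I+(y,x^2)^3)\le8. \tag{2}$$
*The simple ideals that are not complete intersections are:*

1. *$(xy,x^a,y^b)$, with $2\le a\le b$;*
2. *$(y^2-x^3,x^{k-1}y,x^k)$ and $(y^2-x^3,x^{k-1}y,x^{k+1})$, with $k\ge3$;*
3. *$(y^2,x^2y,x^k)$ and $(y^2+x^k,x^2y,x^{k+1})$, with $k\ge4$;*
4. *$(y^2,x^3y,x^4)$, $(y^2,x^3y,x^5)$ and $(y^2+x^4,x^3y,x^5)$;*
5. *$(x^3,xy^2,y^3)$, $(x^2y,xy^2+x^4,y^3)$, and $(x^2y,xy^2,y^3+x^k)$ with $k=3,4,5$;*
6. *$(x^2y,xy^2,y^3,x^k)$, with $k=3,4,5$.*

For $N=3,4$, finiteness of $T^1$ forces an isolated singularity. These two cases are therefore the ones treated in [F, FN], whose lists I neither use nor reprove. Section 7 gives the corrections to [FN] for $N=2,5,6$.

The surfaces in [FN] are the rational triple points. The last theorem extends this to rational surfaces of every codimension.

**Theorem C.** *A rational surface singularity is simple if and only if its resolution graph is obtained from that of a rational double or triple point by making some (or no) weights more negative.*

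Stevens also conjectured that non-rational normal surface singularities are never simple. That is not proved here.

## 2. Conventions

Let $R$ be the local ring of $\mathrm{Mat}\times\mathbb C^s$, and let $\mathfrak a$ be the ideal of the entries of $M$. Two maps $f$ are *equivalent* if they are related by $GL_c(R)$ and a substitution $(M,u)\mapsto(PMQ,\varphi)$, with $P,Q$ invertible over $R$. This is the same as isomorphism of the germs $X$: minimal resolutions are unique, and $P,Q,\varphi$ extend from $\{f=0\}$ to the ambient space.

The tangent space $Tf$ is the sum of $(f)R^c$, of $\mathfrak m\,\partial_uf$, and of the derivatives along the fields $aM+Mb$. For a function $F$ with gradient $\nabla=\partial F/\partial M$, these last derivatives are generated by the entries of $M\nabla^T$ and $M^T\nabla$. If $\mathfrak m\,\partial_uf$ is replaced by $R\,\partial_uf$, the quotient is $T^1_X$.

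We use finite determinacy, openness of versality [D], and Mather's lemma. The last says that a path tangent to the orbits, along which their codimension is constant, stays in one orbit. Constructibility of orbits in jet spaces gives two further principles.

**(P1)** If an irreducible family contains a simple germ, its members are mutually equivalent on some open subset. Hence a family with a *modulus*, meaning an invariant that is nowhere locally constant on its general members, has no simple member.

**(P2)** If $\dim T^1<\infty$ and only countably many classes occur nearby, the germ is simple. Indeed, on an irreducible analytic family, Baire's theorem gives one class containing the complement of a proper analytic subset. Now induct on the dimension.

Germs being classified are assumed to have finite-dimensional $T^1$. The zero function in no variables counts as $A_1$.

## 3. First reductions and the case $c=1$

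**Lemma 3.1.** *Let $X$ be simple, with $n\ge2$ and $N\ge5$. Then $c\le2$. If $c=2$, the pencil is admissible and $r+s\le3$.*

*Proof.* Put $m=n(n+1)$. Row and column operations act on $\mathbb P(\mathrm{Mat})$ through a group of dimension $2m-1$.

Suppose $c\ge3$. Consider all matrices whose differential has rank at most $\rho=\min(N,m-3)$.

* If $n\ge3$, the image of the differential depends on $\rho(m-\rho)\ge3(m-3)>2m-1$ parameters.
* If $n=2$, the general member has $s\ge2$. The image and the intrinsic second derivative $\mathrm{Sym}^2\ker\to\operatorname{coker}$ depend on $9+3s(s+1)/2$ parameters. The group acting on them has effective dimension at most $11+s^2$, which is smaller.

In both cases there is a modulus.

Now let $c=2$. Put $\mathcal K_t=\{M: MA(t)^T=0,\ M^TA(t)=0\}\oplus\mathbb C^s$.

Suppose some member of the pencil, say $A(0)$, has rank at most $n-2$. For a general such $f$, the Hessian of $f_1$ on $\mathcal K_0\cap\ker df_2$ is intrinsic. Eliminating $u$ gives an arbitrary quadric in a hyperplane of $2\times3$ matrices. This has $5+14>11$ parameters, so there is a modulus.

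Suppose next that $A$ has constant rank $n-1$. Then $df$ vanishes on each $\mathcal K_t$, so the Hessians of $F$ give an intrinsic section of $(\mathrm{Sym}^2\mathcal K^*)(1)$. Kronecker's normal form shows that
$$\mathcal K^*=\mathcal O(a+d)\oplus\mathcal O(b+d)\oplus\mathcal O^s,\qquad a,b,d\ge0,\quad a+b+d=n-1,$$
and that every section occurs. Writing $\mathcal K^*=\bigoplus\mathcal O(e_j)$, we find
$$h^0\big((\mathrm{Sym}^2\mathcal K^*)(1)\big)-h^0(\operatorname{End}\mathcal K)\ \ge\ \sum(2e_j+1)\ \ge\ 4>\dim PGL_2.$$
Again there is a modulus.

Finally, an admissible pencil is the sum of one Kronecker block and one Jordan block of size $r_i$ for each $t_i$. Perturb the Jordan blocks and the quadratic parts of $\alpha,\beta$. The $r$ eigenvalues and the $s$ roots of $\det\operatorname{Hess}(\alpha+t\beta)$ become general points of $\mathbb P^1$. If $r+s\ge4$, they have a cross-ratio. ∎

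**Lemma 3.2 (splitting).** *Write $M=\begin{pmatrix}M'&Z\\ Z'&V\end{pmatrix}$ with $V$ square. Suppose $F(M,w)$ has $\nabla(0)=\operatorname{diag}(0,1)$. Then a substitution $M\mapsto PMQ$, fixing the parameters $w$, transforms $F$ into $G(M',w)+\operatorname{tr}V$.*

*Proof.* Let $\mathfrak b=(Z,Z',V)$. Take $P=\begin{pmatrix}1&0\\ *&*\end{pmatrix}$ and $Q=\begin{pmatrix}1&*\\0&1\end{pmatrix}$, depending only on $(M',w)$. By the implicit function theorem they can be chosen so that the $Z,Z',V$ blocks of the gradient become $0,0,1$ modulo $\mathfrak b$. Then $F=G+\operatorname{tr}V+H$ with $H\in\mathfrak b^2$.

For each function $G+\operatorname{tr}V+\sigma H$, the last block columns of $M\nabla^T$ and $M^T\nabla$ generate $\mathfrak b$, by Nakayama's lemma. So $H$ is the derivative of that function along a field $aM+Mb$ with coefficients in $\mathfrak b$. Integrating removes $H$. ∎

**Proposition 3.3.** *Let $c=1$, and split $f=g(M',u)+\operatorname{tr}V$ with $g\in\mathfrak m^2$.*

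* *If $M'$ is empty, then $f$ is simple exactly when $g$ is ADE.*
* *If $M'$ has at least two rows, then $f$ is not simple.*
* *If $M'=(x,y)$, put $g_0=g(0,0,u)$. Then $f$ is simple exactly when the following holds:*

$(*)$ *$g$ and $g_0$ are ADE, and either $\ker\operatorname{Hess}g$ meets $\{x=y=0\}$ trivially, or $\mu(g),\mu(g_0)\le2$.*

*The germs satisfying $(*)$ are those listed in Theorem A.*

*Proof.* We have $Tf=Tg+\mathfrak b$, so moduli of $g$ are moduli of $f$. In particular $g|_{M'=0}$ must be ADE.

Suppose $M'$ has $m\ge6$ entries. Eliminating $u$ from a general Hessian leaves a quadratic form in $M'$. It has $m(m+1)/2>2m$ parameters, so there is a modulus.

Let $M'=(x,y)$. Split off squares so that $s$ is the corank of $g_0$; thus $s\le2$. Consider the mixed part of the Hessian, which pairs $u$ with $(x,y)$.

* If $s=0$, the equivalence is ordinary contact equivalence, so $g$ must be ADE.
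* Let $s=1$ and let the mixed part be $xu$. Changes of $u$ remove the other multiples of $x$. Changes $x\mapsto x+y\phi$ remove the multiples of $yu$. We obtain $xu+y^k+u^l$.
* Let $s=1$ with zero mixed part.
  * If the quadratic part is degenerate, the general germ is $y^2+\text{cubic}(x,u)+\cdots$. The three lines of the cubic and the line $x=0$ give a modulus.
  * If $u^3$ is absent, the initial form is a quadratic form in $(x,y,u^2)$. It has six parameters and is acted on by $GL_2\times GL_1$, so there is a modulus.
  * Otherwise $g\sim x^2+y^2+u^3$.
* Let $s=2$. If the mixed part has rank at most one, then in general its kernel and the three tangents of $g_0$ give a modulus. If it has rank two, then $g$ is Morse. Changes that are the identity on $x=y=0$ then give $xu+yv+g_0$.

This proves necessity and the normal forms.

Conversely, split a deformation of $f$ by Lemma 3.2, and consider a point $(M_0,u_0)$ where $T^1\ne0$.

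If $M_0=0$, there are two possibilities. Either the open condition $(*)$ persists, or $\nabla$ has full rank and the germ has the form $h+\operatorname{tr}V$, with $h$ a deformation of $g|_{M'=0}$.

If $M_0\ne0$, then $M'=(x,y)$. The equation $M_0^T\nabla=0$ forces $\operatorname{rank}M_0=1$ and $\operatorname{rank}\nabla=n-1$. The germ is then given by an $(n-1)\times n$ matrix with a conormal vector of full rank, so it again has the form $h+\operatorname{tr}V$. Its $T^1$ is both the Tjurina algebra of $h$ and that of the deformed $g$ at this point. By the Mather–Yau theorem [MY], $h$ is ADE.

Now apply (P2). ∎

## 4. Models for $c=2$

In this section $n\ge1$, the pencil is admissible, and $f$ need not be a submersion. Choose the coordinate $t$ so that $\infty$ is not an eigenvalue. Identify $R^2$ with $R\oplus tR$. Let $\mathcal N\subset\mathfrak a\oplus t\mathfrak a$ be the $R$-span of the entries of $M\nabla^T$ and $M^T\nabla$.

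The next lemma allows row and column operations to depend on $t$. This is why the classification does not depend on $n$.

**Lemma 4.1.** *The natural map $E:=(\mathfrak a\oplus t\mathfrak a)/\mathcal N\to\mathfrak a[t]/R[t]\mathcal N$ is an isomorphism. For $w\in R\oplus tR$, it identifies the images of $\mathfrak aw$ and $\mathfrak a[t]w$.*

*Proof.* After a change of column basis, $\nabla=(t-B\mid b)$ and $M=(Y\mid z)$. Here $B$ is a square matrix and $b$ a column, both over $R$. In $E$ we have
$$tM^T=M^TB,\qquad M^Tb=0,\qquad Y^TB-BY^T+bz^T=0.$$
Multiplying the last relation on the right by $b$ gives $Y^TBb=0$. Multiplying it by $B$ and taking the trace gives $z^TBb=0$. Hence $M^TBb=0$ in $E$.

For an entry $m$ of $M^T$, let $m'$ be the corresponding entry of $M^TB$. Define an $R$-linear map $T:\mathfrak a\oplus t\mathfrak a\to E$ by
$$T(m)=tm,\qquad T(tm)=tm'.$$
The entries form a regular sequence, and $m_1tm_2'=m_1'm_2'=m_2tm_1'$ in $E$. So $T$ is well defined.

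For any vector $w$ over $R\oplus tR$ we have $T(M^Tw)=M^TBw$. Therefore $T$ sends the three sets of generators $M\nabla^T$, $M^T(t-B)$ and $M^Tb$ of $\mathcal N$ to
$$B^TM\nabla^T,\qquad M^T(t-B)B,\qquad M^TBb.$$
All of these vanish in $E$. Thus $T$ acts on $E$, and $ht^j\mapsto T^jh$ is inverse to the natural map. The last assertion follows from $T(mw)=m'w$. ∎

Put $\mathfrak i=(x,y)$. Two models are *equivalent* if they are related by changes of the following two kinds.

* **Global changes** act at all eigenvalues at once. They are the coordinate changes in $u$, and the action of $GL_2(\mathbb C\{u\})$ given by $G(t)\mapsto(a+bt)\,G\big(\frac{c+dt}{a+bt}\big)$.
* **Local changes** act at one eigenvalue. They are $G_i\mapsto e\cdot G_i\circ\psi$, where $e=1$ and $\psi=\mathrm{id}$ on $\{x=y=0\}$.

Let $\mathcal V$ be the space of tuples $(a,b;G_i')$ with $a,b\in\mathbb C\{u\}$ and $G_i'\equiv a+tb\pmod{\mathfrak i}$. Put $J_i=(G_i,\partial G_i)$. The tangent space $\mathcal T_G\subset\mathcal V$ is spanned by the *local ideals* $\mathfrak iJ_i$ and by the $\mathbb C\{u\}$-multiples of the global elements
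$$G,\quad G_t,\quad tG_t,\quad t(tG_t-G),\quad u_jG_{u_l}. \tag{3}$$

**Proposition 4.2.**

1. *There is an isomorphism $R^2/Tf\cong\mathcal V/\mathcal T_G$, compatible with derivatives of families.*
2. *Every deformation in $\mathcal V$ of a finite jet of the model is induced by a deformation of $f$.*
3. *For $n\ge r$, every model is realized by some $f$ to any prescribed order. For fixed $n$, equivalent models of finite codimension give equivalent maps $f$.*

*Proof.* (1) The module $E$ is finite over $R$. It is therefore the sum of its analytic localizations at points $(t_0,0)$. These vanish unless $t_0$ is an eigenvalue, because $M^T\nabla$ generates $\mathfrak a$ when $\nabla$ has full rank.

By Lemma 4.1, the $\mathfrak a$-multiples of $F_u,f_j,tf_j$ become the ideal $\mathfrak a(F,F_t,F_u)$. In the coordinates of Lemma 3.2, the sum of this ideal and $(\mathcal N)$ is $\mathfrak b+\mathfrak iJ_i$. The remaining generators of $Tf$ become (3). The splitting alters derivatives with respect to $t$, $u$ or a parameter only by elements of $(\mathcal N)$.

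(2) Let $\gamma_i$ range over the substitutions $M\mapsto PMQ$ near $(t_i,0)$. Send $(f,\gamma_i)$ to the jets of the functions $F\circ\gamma_i$. By the surjectivity in Lemma 4.1, this map is a submersion onto the tuples having a common restriction $a+tb$ to $M=0$.

(3) We work modulo a high power of $(M,u)$, where (1) remains valid. By Kronecker's theorem, $n$ and the pairs $(t_i,r_i)$ determine the pencil, so we fix $A$. The linear splittings of $A$ over $\mathbb C\{t-t_i\}$ form a torsor under the unit group of the endomorphism algebra of $A$. This group is path connected.

Given linear splittings and a model, solve $F\circ\gamma_i=G_i+\operatorname{tr}V$ degree by degree in $(M,u)$. In degree $d\ge2$ this is a linear system whose homogeneous part is
$$(F_d,a_i,b_i)\mapsto\big(F_d+\langle A,\ a_iM+Mb_i\rangle\big)_i.$$
This map does not depend on the earlier choices. It is surjective by Lemma 4.1 applied to the linear part of $f$. So solutions exist, and every path of models lifts to a path of solutions with prescribed endpoints.

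Global changes can be applied to $f$ directly. The local changes preserving the form (1) make up a connected group; their linear parts are $x\mapsto x$, $y\mapsto a(t)x+b(t)y$. Lift a path of such changes. By part (1) and Mather's lemma, the lifted path lies in one class. Finite determinacy completes the proof. ∎

The codimension is finite exactly when $(\alpha,\beta)$ is finitely determined and every $G_i$ has an isolated singularity. Sufficiency is clear from part (1). For necessity, note that singular points of $\{\alpha=\beta=0\}$ or of $\{G_i=0\}$ give points in the support of $T^1_X$.

By parts (1) and (2), (P1) applies to families of models. This remains true when only one eigenvalue is examined.

## 5. Proof of Theorem A for $c=2$

If $r=0$, the model is just $(\alpha,\beta)$ up to contact equivalence. It must be simple, so it appears in the first row of the table [G].

Otherwise, examine the eigenvalues one at a time, moving each to $t=0$. For $s=1$, let $k$ be the colength of $(\alpha,\beta)$. We show that $X$ is simple exactly when the relevant condition below holds at every eigenvalue.

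* **(S0)** $s=0$: $G$ is ADE.
* **(S1)** $s=1$, $r_i=1$: either $\mu(G)\le2$, or $k=2$ and $G$ has corank at most one.
* **(S2)** $s=2$: the ideal $(\alpha,\beta)$ contains a node or an ordinary cusp. In addition, either $\alpha$ is a node, or $\alpha\notin\mathfrak m^3$ and $\mu(G)\le2$.
* **(S3)** $s=1$, $r_i=2$: either $\operatorname{ord}\alpha=2$ and $G$ is ADE; or $k=2$ and $G$ has corank one; or $\operatorname{ord}\alpha=3$ and $\mu(G)=3$.

The listed models satisfy these conditions. Sections 5.1–5.4 prove necessity and derive the normal forms. Section 5.5 proves sufficiency.

### 5.1. The case $s=0$

Here $G=0$ is a surface containing the line $x=y=0$. Suppose $G$ is not ADE. Then $r_i\ge2$.

If $G\in\mathfrak m^3$, the family $\mathfrak i\cap\mathfrak m^3$ has the modulus of a plane cubic.

Otherwise the splitting lemma for functions gives $G=z^2+\gamma(t,w)$ with $w\in\mathfrak i$. Either $\gamma\in\mathfrak m^4$, or $\gamma\in(\eta,\mathfrak m^2)^3$ for a linear form $\eta$. Add arbitrary multiples of $w$ lying in the same ideal. This gives singularities $\tilde E_7$ or $\tilde E_8$ with varying modulus. Hence (S0) is necessary.

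Jaffe [J] classified the pairs consisting of a rational double point and a smooth curve through it. They correspond to the vertices of coefficient one in the fundamental cycle, modulo symmetries of the graph. If $r$ is allowed to be arbitrary, the formulas defining $L_r$ have the types
$$A_{rk+j-1},\quad D_{2r},\quad D_{2r+1},\quad D_{k+1},\quad E_6,\quad E_7.$$
Pairs of the same type are distinguished by $r$, except for the two of type $D_5$. Those differ in whether the tangent cone is the limiting tangent plane along the line. Counting shows that our formulas exhaust Jaffe's list.

It remains to show that isomorphic pairs give equivalent maps $f$. We have $G_t\in\mathfrak i$ and $G_x\equiv(t-t_i)^{r_i}\pmod{\mathfrak i}$, so $(t-t_i)^{r_i}G_t\in\mathfrak iJ_i$. The Euler relation gives
$$G\equiv\big(w_i(t-t_i)+\cdots\big)G_t\pmod{\mathfrak iJ_i},\qquad0<w_i<1.$$
For each partition of $r\le3$, the first four elements of (3) therefore span all the classes $(t-t_i)^j\partial_tG_i$ with $j<r_i$. It follows that
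$$\mathcal T_G=\bigoplus_i\big[(G_i,\partial_tG_i)+\mathfrak i\,(\partial_xG_i,\partial_yG_i)\big].$$
This space is invariant under the connected group of equivalences of the pairs, and it contains the tangent space of that group. Lifting paths as in Proposition 4.2 and applying Mather's lemma proves the claim.

### 5.2. Simple eigenvalues and (S1)

Suppose $r_i=1$. Working degree by degree, changes of $x$ remove the higher terms in $t\mathfrak i$, and changes of $t$ remove the higher multiples of $x$. We reach
$$G=t(x+\beta)+h(y,u),\qquad h(0,u)=\alpha.$$
With eigenvalues $0$ and $\infty$, this can be done at both simultaneously.

The function $G$ is also the model of $f=(h,\ x+\beta)$ with $n=1$. So, for a single simple eigenvalue, we are classifying the pairs
$$H=\{h=0\}\ \supset\ W=\{h=y=\beta=0\}.$$
Moduli of $(H,W)$ are moduli of $X$, even when there is a second eigenvalue. Also, $G$ and $h$ are stably equivalent.

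Let $s=1$, so that $W$ has ideal $(y,u^k)$. If (S1) fails, one of two cases occurs.

* $h\in\mathfrak m^3$. The three tangents of $H$ and the tangent of $W$ give a modulus.
* $k\ge3$ and $h\in(y,u^2)^2$. In general $H$ has two branches $y=a_ju^2+\cdots$, and $a_1/a_2$ is a modulus.

Suppose (S1) holds. If $\operatorname{ord}\alpha=k$, then $h$, with boundary $y=0$, is one of Arnold's boundary singularities [A]:
$$u^2+y^l,\qquad yu+u^k,\qquad y^2+u^3. \tag{4}$$
If $\operatorname{ord}\alpha>k$, we may also use $y\mapsto y+e(u)u^k$. When $yu$ occurs in $h$, this straightens a branch and gives $yu$. Otherwise $k=2$, and completing the square gives $y^2+u^l$. These are the lists $H_k$.

With two eigenvalues, order them so that $h_1(0,u)$ has order $k$. First normalize $h_2$. The changes just used affect $h_1$ only by reparametrizing $u$. For the shift of $y$, this follows from the identity $\beta h_y=h_yG_t-xG_y$, written at the eigenvalue being normalized. The global part of this change is absorbed at the other eigenvalue by a change of $x$.

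Then bring $h_1$ to the form (4) without changing $u$ on $y=0$. This is possible because, in each binomial (4), a reparametrization of $u$ is undone by multiplying $y$ and the equation by units.

### 5.3. The case $s=2$

We keep the pair $(H,W)$. If $\alpha$ has rank one, write the quadratic part of $h$ as $u^2+y(au+bv+dy)$. It is degenerate exactly when $b=0$, and then $\partial_v$ lies in its kernel. In particular, if $\alpha$ has rank one and $\mu(h)=2$, then $\alpha$ is a cusp.

There are three ways for (S2) to fail.

* **$\alpha\in\mathfrak m^3$.** In general $W$ is the fat point $(uv,u^3+v^3)$. Its automorphisms act on tangent directions through a finite group. The tangent cone of $H$ consists of two planes meeting in an arbitrary tangent line of $W$. This line is a modulus.
* **$\alpha$ has rank one and $\mu(h)\ge3$.** Replace $\beta$ by $\beta+\varepsilon u$. The resulting germ has $c=1$, and $G$ violates $(*)$ because of the kernel vector $\partial_v$. By the equivalence proved in 5.5(b), this germ is not simple.
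* **$\alpha$ has rank one and $(\alpha,\beta)$ contains no node or cusp.** Then $\alpha,\beta\in(u,v^2)^2$, and their initial forms span a pencil of quadratic forms in $(u,v^2)$. In general it has four distinguished members: two singular ones, the one divisible by $v^2$, and the one given by $h$. Their cross-ratio is a modulus.

Suppose (S2) holds. If $\alpha$ is a node, the Morse lemma with parameter $y$ gives $h=uv+y^l$. Units and scalings then give $\beta=u^a+v^b$.

If $\alpha$ is a cusp, then $h$ is the boundary singularity $u^2+v^3+yv$ or $u^2+v^3+y^2$. In the ring $\mathbb C\{\theta^2,\theta^3\}$ of the cusp, $\beta$ is a unit times $\theta^j(1+e\theta)$, with $j\ge4$ and $e\in\mathbb C$. The field $h_u\partial_v-h_v\partial_u$ preserves $h$ and $y$, and it restricts to a nonzero multiple of $\theta^2\partial_\theta$. Its flow removes $e$. So $\beta=v^{k+1}$ or $uv^k$.

In the remaining cases $h$ is Morse and $\alpha$ has rank one. A change of $h$ by an element of $\mathfrak mI_W$, keeping $h$ Morse, is undone by a flow with coefficients in $I_W$. So the pair depends only on $W$ and on $\alpha$ modulo $\mathfrak m(\alpha,\beta)$, and we may take $h=\alpha+yv$.

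* If $(\alpha,\beta)$ contains a node, we get $(u^2+v^k,uv)$ with $k\ge3$, or $(u^2,v^2)$. The latter equals the cusp case $(u^2+v^3,v^2)$.
* If it contains a cusp but no node, and $\alpha$ is not a cusp, we get $(u^2,v^3)$.

This gives the list $K$.

### 5.4. A double eigenvalue with $s=1$

If $\operatorname{ord}\alpha=2$, global changes give $(\alpha,\beta)=(u^2,0)$. The Morse lemma then gives $G=u^2+G'(t,x,y)$, and the arguments of 5.1 apply to $G'$.

Let $\operatorname{ord}\alpha\ge3$. The quadratic part of $G$ is $q=u\ell(x,y)+q'(x,y)$.

If $q$ is degenerate, it is divisible by a nonzero linear form $\ell_1(x,y)$. Then $G+\varepsilon t\ell_1$ has a simple eigenvalue and corank at least two. This violates (S1).

So let $q$ be nondegenerate. We may assume $\ell=y$ or $\ell=x$. Two cases violate (S3).

**Case $\ell=y$, $k\ge3$, $\operatorname{ord}\alpha\ge4$.** Give $(t,u,x,y)$ the weights $(1,1,2,3)$. Then $G+\varepsilon ty$ has weight at least 4, so its Milnor number is at least 3. It has a simple eigenvalue and violates (S1).

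**Case $\ell=x$, $k\ge3$.** Use the weights $(1,2,4,3)$. After scaling, the general initial form is
$$t^2x+ux+y^2+u^3+a\,tuy.$$
The only generators of $\mathcal T_G$ of weight below 6 are $G_t$ and $yG_x$, and their initial forms are independent. Those of weight 6 are $G$, $tG_t$, $uG_u$, $xG_x$, $yG_y$ and $tyG_x$. Only the last contains $t^3y$. The others are scalings, which cannot change $a$ infinitesimally while fixing the other coefficients. So $a$ is a modulus.

In the remaining cases $G$ has one of the following initial forms.

| Initial form | Weights of $(t,u,x,y)$ | Degree |
|---|---|---|
| $t^2x+x^2+uy+tu^2$ | $(2,3,4,5)$ | 8 |
| $t^2x+x^2+uy+u^3$ | $(3,4,6,8)$ | 12 |
| $t^2x+ux+y^2+tu^2$ | $(2,4,6,5)$ | 10 |

We check that the tangent space of each initial form contains every term of higher weight. The monomials $u^j,tu^j$ of higher weight reduce, using (3), to elements of $\mathfrak i$.

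In the first two rows, $\mathfrak i/\mathfrak iJ$ is spanned by $x,tx,t^2x,y,ty$. None of these has higher weight.

In the third row it is spanned by $t^jx$ ($j\le3$) and $t^jy$ ($j\le2$). Only $t^3x$ has higher weight, and $t(tG_t-G)\equiv2t^3x$.

So the higher terms can be removed successively, and finite determinacy gives the three listed models.

### 5.5. Sufficiency

Suppose the conditions hold. Then $(\alpha,\beta)$ is a simple map germ and every $G_i$ is ADE. Split a small deformation of $f$ by Lemma 3.2. Consider a point $(M_0,u_0)$ of a fibre at which $T^1\ne0$.

**(a) $M_0=0$ and $c=2$.** The pencil remains admissible, $s$ is unchanged, and $r$ does not increase. The conditions are open for fixed $r_i$. For (S3), this uses the fact that $\mu(G)\ge3$ at every double eigenvalue.

We must also check that (S3) deforms into (S1). Under (S3), $G$ has corank at most one at any nearby simple eigenvalue. This suffices if $k=2$. If $k=3$, then $h(0,u)$ has order 3 and $h$ contains $yu$ or $y^2$. So $\mu\le2$.

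**(b) $M_0=0$ and $c=1$.** Choose $t$ so that $d\alpha=0$ and $d\beta\ne0$ at $u_0$. Use $u_1=f_2$ as a coordinate. Then $F=f'+u_1(t+\phi)$, where $f'$ is the single equation of the germ.

If $\nabla f'$ has full rank, the germ is simple because $(\alpha,\beta)$ is.

Otherwise, regard $F$ as a single equation with parameters $(t,u)$. The criterion of Proposition 3.3 is unchanged by adding a nondegenerate quadratic form. Hence *$f'$ is simple if and only if $G$ satisfies $(*)$, with $G_0=\alpha+t\beta$.* This equivalence does not use (S0)–(S3).

Here $G$ and $G_0$ are ADE. If $s=1$, then $G_0$ is Morse, so $(*)$ holds. If $s=2$ and the original $\alpha$ is a node, the Hessian condition holds for the original $G$, and hence nearby.

In the remaining case $\mu(G)\le2$, and $G_0$ has corank at most one. If a kernel vector of $\operatorname{Hess}G$ lies in $\{x=y=0\}$, the cubic term is nonzero on it. So $\mu(G_0)=2$, and $(*)$ holds again.

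**(c) $M_0\ne0$.** The relation $tM^T=M^TB$ eliminates $t$. So $T^1$ is cyclic, $c=1$, and $T^1$ is the Tjurina algebra of a deformed $G_i$ at a point with $(x,y)\ne0$. The conormal vector has rank $n-1$. As in Proposition 3.3, the germ has the form $h+\operatorname{tr}V$ with $h$ ADE.

Only countably many classes occur, so (P2) completes the proof of Theorem A. ∎

## 6. Proof of Theorem B

We use the ordinary grading and the grading with weights $(1,2)$ for $(x,y)$. In either, $I_j$ denotes the space of initial forms of degree $j$ of elements of $I$. The ideal $(y,x^2)^3$ consists of the series of weight at least 6 and has colength 12. It depends only on a direction in $\mathbb P^1$, so (2) is an open condition.

### 6.1. The ideals satisfying (2)

If $I$ contains a smooth curve, it is curvilinear. If it contains a node or a cusp, then (2) holds. Ideals of these two curve rings are principal or are modules over the normalization. This gives countably many complete intersections, and items 1 and 2.

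**Other ideals of order two.** All elements of $I$ have weight at least 4, and $I$ contains an element $f=y^2+a(x)y+b(x)$. Condition (2) says that $\dim I_4+\dim I_5\ge4$.

Suppose $I_4$ contains $x^2y$ after a change $y\mapsto y+ex^2$. A further change of $y$ gives $I=(y^2+b(x),x^2y,x^k)$, with $k$ minimal. Then $x^2b\in(x^k)$. This gives item 3 or the complete intersection $(y^2+x^{k-2},x^2y)$.

Otherwise $I_4$ is $\langle y^2\rangle$, $\langle y^2+x^4\rangle$ or $\langle y^2,x^4\rangle$. Either $I$ contains everything of weight at least 5, which gives item 4, or $I\cong(y^2,x^4)$.

**Order at least three.** In the ordinary grading, the first inequality says that $\dim I_3\ge3$. So $I=\mathfrak m^3$, or $I_3$ is the annihilator of a binary cubic. The three types of cubic give
$$\langle x^2y,xy^2,x^3+y^3\rangle,\qquad\langle x^3,xy^2,y^3\rangle,\qquad\langle x^2y,xy^2,y^3\rangle.$$
In the first two cases $I=(I_3)$. In the third, either $I=(I_3,x^4)$, or a change of $y$ gives
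$$I=(x^2y,\ xy^2+ax^{k-1},\ y^3+bx^{k-1},\ x^k),\qquad k\ge5,\quad a,b\in\mathbb C. \tag{5}$$
If $b\ne0$, changes $x\mapsto x+ey$ and $y\mapsto y+e'x^{k-3}$ remove $a$. The second inequality holds exactly when $k=5$, or when $k=6$ and $b\ne0$. This gives items 5 and 6.

By openness and (P2), all ideals satisfying (2) are simple.

### 6.2. The other ideals are not simple

We use standard bases as in [B]. Let $f_0\in I$ have initial form monic of degree $\nu$ in $y$, and of weight $a_0$. Then $I/(f_0)$ is free over $\mathbb C\{x\}$. Choose a basis lifting a homogeneous basis of the associated graded module, with weights $a_1\le\dots\le a_\nu$.

Multiplication by $y$ gives a $\nu\times(\nu+1)$ Hilbert–Burch matrix. Its $(i,j)$ entry has weight at least $a_i+\operatorname{wt}(y)-a_j$. Let $\mathcal M(a_0;a_1,\dots,a_\nu)$ be the vector space of all matrices satisfying these bounds.

**Order two.** Use the weights $(1,2)$. Failure of (2) means that $a_0=4$, $a_1\ge5$ and $a_2\ge6$.

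If $a_2-a_1\ge2$, the matrix lies in $\mathcal M(4;5,7)$. Otherwise it lies in $\mathcal M(4;5,6)$; when $a_1=a_2$, first triangularize the weight-two block $y\cdot1+x^2C$.

A general member of either space has $I_4=\langle q\rangle$ and $I_5=x\langle q,q'\rangle$, where $q,q'$ are general quadratic forms in $(y,x^2)$. The graded ideals $(q,xq')$ and $(q,xq')+(y,x^2)^3$ show that all general flags occur. Such flags have three parameters, while coordinate changes act through a two-dimensional group. So there is a modulus.

**Order three, with $\dim I_3\le2$.** Use the ordinary grading. Then $a_0=3$ and $a_2\ge4$.

* If $a_1<a_2$, the matrix lies in $\mathcal M(3;3,4,4)$ or $\mathcal M(3;3,4,5)$.
* If $a_1=a_2=a_3$, triangularizing the linear block puts it in $\mathcal M(3;3,4,4)$.
* If $a_1=a_2<a_3$, it lies in $\mathcal M(3;4,4,5)$.

These three spaces contain the general graded ideals with Hilbert functions $(1,2,3,2)$, $(1,2,3,2,1)$ and $(1,2,3,3,1)$, respectively. So in the first two, $I_3$ is a general pencil of cubics. In the third, $I_4$ is a general hyperplane of quartics. Each has four parameters, while $\dim PGL_2=3$.

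**The ideals (5) with $k\ge7$, or with $k=6$ and $b=0$.** The matrix
$$\begin{pmatrix}y&-x&\varepsilon&a\\-ax^{k-3}&y&-x&b\\x^{k-2}&0&0&-y\end{pmatrix}$$
presents $I$ at $\varepsilon=0$. One minor is $\pm y(x^2-\varepsilon y)$. For the weights $(1,2)$, the others have weights at least $5,6,6$. So for $\varepsilon\ne0$ the ideal has order two and violates (2).

**Order at least four.** Write $I=(f_0)+xI'$ with $I'=I:x$. For any $g\in I'$, the families
$$(f_0)+(x-\varepsilon)I'\qquad\text{and}\qquad(f_0+\varepsilon g)+xI'$$
have constant total colength, so they are flat.

The first family deforms $I$ to $I'$, which has smaller colength and order at least $\operatorname{ord}I-1$. Repeating this, we may assume that $I'$ has order three. Take $g$ of order three in the second family. This gives an ideal of order three with $\dim I_3=1$, which was treated above. ∎

## 7. Corrections to the published lists

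For $n=2$, the matrices
$$\begin{pmatrix}x&y&w\\z&-x-\beta&h(y,u)\end{pmatrix},\qquad\begin{pmatrix}x&w&y\\-w-\beta&h(x,y,u)&z\end{pmatrix}$$
have the models $t(x+\beta)+h$ and $t^2x+t\beta+h$, respectively. In this case $G=0$ is a chart of the Tjurina transform studied in [FZ1].

* **Fat points.** The list in [FN] contains only item 1 of Theorem B with $a=2$. The finiteness of the set of algebras of length at most six [P] already implies that it is incomplete. Item 6 also contradicts the assertion in [FN] that no germ with $n=3$ is simple.
* **A missing threefold.** The second matrix with $\beta=0$ and $h=x^2+uy+u^3$ is simple. Its ideal of entries has colength 3. Every threefold with this 1-jet in [FN] has colength 2.
* **A listed threefold that is not simple.** The last threefold in [FN] is the second matrix with $\beta=u^2$ and $h=-(x^2+y^2)$. Its form $q$ in 5.4 is degenerate, so it is not simple.
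* **Fourfolds.** The first matrix with $h=u^2+v^3+y^2$ is simple for $\beta=v^2$ and for $\beta=uv$. The parameter ranges of the last two series in [FN] omit these two germs.

## 8. Proof of Theorem C

The new observation is that the second plurigenus controls deformations on all components of the base space. Let $(Y,E)$ be the minimal resolution of a rational singularity, with $E$ reduced. Put
$$\delta_2=\dim H^0(Y\setminus E,2K)/H^0(Y,2K+E).$$
We use four published results.

1. A rational singularity whose graph is not as in Theorem C is not simple. Moreover, every non-simple rational singularity deforms to a *star*, that is, a rational singularity whose graph is a vertex with four neighbours [St, §3].
2. The singularities in Theorem C are quasi-homogeneous and taut, and they satisfy $H^1(\Theta_Y(-\log E))=0$ ([L]; see [St, §2] and [W, §4]).
3. A non-Gorenstein quasi-homogeneous normal surface singularity satisfies $p_g-h^1(\Theta_Y(-\log E))+\delta_2=0$ [W, Lemma 2.1 and Theorem 3.3].
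4. The plurigenera $\delta_m$ are upper semicontinuous in deformations of normal isolated singularities [I].

By (2) and (3), the singularities in Theorem C have $\delta_2=0$. For rational double points this is immediate.

Now take a star with central curve $E_0$ and further curves $E_1,\dots,E_4$. Put
$$D=2K+2E_0+E_1+\dots+E_4.$$
Adjunction gives $D\cdot E_0=0$ and $D\cdot E_j=-E_j^2-2\ge0$ for $j\ge1$. Nef line bundles on a resolution of a rational singularity are globally generated. So there is a bicanonical form with a double pole along $E_0$, and $\delta_2>0$.

By (4), no singularity in Theorem C deforms to a star. By (1), these singularities are simple, and they are the only simple rational ones. ∎
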